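\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Continuation of Kac-Moody Multiple Dirichlet Series]
{Continuation and Branching of Weyl Group Multiple Dirichlet Series for Kac-Moody Root Systems}
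\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Zhang attached a multiple Dirichlet series over a number field to every symmetrizable Kac-Moody root system of rank $r$, and continued it to the convex hull of the Weyl translates of the region $\RE s_i>\max\{2,1+\log_2 r\}$. We split off an Euler product over the imaginary roots, and show that for the remaining series the bound can be replaced by a number below $3/2$ that does not depend on the rank. This holds for every root system and every metaplectic degree. In indefinite type the Euler product has branch points. They give the optimal bound for the original series for a family of root systems, and they show that its continuation to the Tits cone fails in every indefinite type.
\end{abstract}

\maketitle

\section*{Introduction}

A Weyl group multiple Dirichlet series is built from $n$-th order Gauss sums over the $S$-integers of a number field $F$, and its functional equations form a Weyl group $W$. For finite root systems these series continue to all of $\mathbb C^r$ \cite{BBCFH, CG}. Lee and Zhang \cite{LZ} constructed such a series $Z$ for every symmetrizable generalized Cartan matrix $A$ of size $r$. Let $X(t)$ be the convex hull of the $W$-translates of the region $\RE s_i>1+t$ $(1\le i\le r)$. Their main theorem continues $Z$ meromorphically to $X(t)$ for
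\[ t=\max\{1,\log_2 r\}. \]
One would like to reach $X(0)$, the interior of the shifted Tits cone.

Most later work concerns rational function fields. There the continuation of quadratic affine series was studied in \cite{BD, Wh, DPP}, and continuation to the Tits cone for star-shaped diagrams was conjectured in \cite{DT}. Popa and Walsh \cite{PW} recently proved the analogue of the theorem of Lee and Zhang over these fields. They also continued the local factors, up to a product over imaginary roots, to the Tits cone. Over $\mathbb Q$, Diaconu, Goldfeld and Hoffstein \cite{DGH} used Heath-Brown's mean value estimates to continue a closely related quadratic series for star-shaped diagrams. We know of no published enlargement of the region of \cite{LZ} for general $A$ and $n$.

In this paper we write $Z=E\cdot Z^\circ$, where $E$ is an explicit $W$-invariant Euler product over imaginary roots. Suppose that each vertex of the Dynkin diagram has at most $\nu$ neighbors. We prove, for all $A$, $n$ and $F$, that $Z^\circ$ continues to
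\[ X\left(\tfrac12-\eta\right), \qquad \eta=\frac1{11n^2(\nu+1)} \]
(Theorem \ref{thm-main}). Since a nontrivial Gauss sum has square-root size, absolute convergence stops at $t=1/2$, so this requires cancellation among the coefficients. Along chains in the diagram we go much further. For example, if the diagram is simply laced and consists of three arms of length at least two, then all the variables on the arms can be taken down to $\RE s_i>1+\frac1{2n}$ at once, past the poles of Kubota's series, while the central variable has real part greater than $3$.

The factor $E$ behaves differently. Let $\Gamma\le r$ be the exponential growth rate of the root multiplicities and $q_0$ the least norm of a prime outside $S$. Then $Z$ itself continues to $X(t)$ for
\[ t=\max\left\{\tfrac12-\eta,\ t_0\right\}, \qquad t_0=\frac{\log\Gamma}{n\log q_0}. \]
When $t_0$ is the larger of the two numbers and a divisibility condition holds, this value of $t$ is optimal. Moreover, for every indefinite $A$, every $n$ and $F$, and all but finitely many enlargements of $S$, some of the series $Z$ do \emph{not} continue to the Tits cone (Theorem \ref{thm-neg}). In indefinite type, therefore, continuation to the Tits cone can be expected only after a renormalization such as $Z^\circ$. We do not prove it for $Z^\circ$.

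The positive results rest on three steps. First, we regard the local coefficients as polynomials in $q^{-1/2}$ and bound their order of vanishing. Second, a convexity argument shows that it is enough to estimate smoothed sums of the coefficients over boxes whose logarithmic side lengths form an antidominant vector. Third, we estimate these sums, using Kubota's series and the large sieve inequalities of \cite{GL, BGL, dF} at many vertices simultaneously. The preprint \cite{dF} is needed only for chains.

The paper has six sections. Section 1 sets up notation and quotes the analytic tools. Section 2 treats the local factors. In Section 3 we define $Z^\circ$ and $E$ and compare different sets $S$. Section 4 recalls the rank-one theory and carries out the convexity argument, and Section 5 estimates the sums over boxes. The main theorems are stated and proved in Section 6.

\section{Preliminaries}

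We follow the notation of \cite{LZ}, and quote its statements by their numbers in the arXiv version. Thus $A=(a_{ij})$ has a half-integral symmetrization $B=(b_{ij})$, with $b_i=b_{ii}$ and $2b_{ij}=a_{ij}b_i$. For $\beta=\sum\beta_i\alpha_i$ we have $\beta(h_i)=\sum_ja_{ij}\beta_j$. We put $d(\beta)=\sum_i\beta_i$ and $d_I(\beta)=\sum_{i\in I}\beta_i$, and
\[ K=\{\beta\in Q\otimes\mathbb R : \beta_i\ge0 \text{ and } \beta(h_i)\le0 \text{ for all } i\}. \]
For a real root $\alpha$ let $n(\alpha)=n/\gcd(n,(\alpha,\alpha))$, and let $n_i=n(\alpha_i)$. By \cite[Lemma 2.1]{LZ}, $n_i$ divides $a_{ij}n_j$, and $Q'=\bigoplus n_i\mathbb Z\alpha_i$ is $W$-stable. The growth rate is
\[ \Gamma=\limsup_{k\to\infty}\Big(\sum_{\alpha\in\Phi_+,\ d(\alpha)\le k}\mult\alpha\Big)^{1/k}\in[1,r]. \]

We use the variables $z_i=s_i-1$ and write $x=\RE z\in\mathbb R^r$ and $\beta(z)=\sum\beta_iz_i$. The shifted action of $W$ becomes linear: $(\sigma_iz)_j=z_j-a_{ij}z_i$. Let $C=\{x: \text{all } x_i>0\}$. For $\tau\in\overline C$ let $X(\tau)$ be the convex hull of $\bigcup_ww(\tau+C)$, where a number $t$ stands for $(t,\dots,t)$. A function is said to have a property \emph{over} $U\subset\mathbb R^r$ if it has it on the tube $\RE z\in U$. It is \emph{moderate} over an open set $U$ if it is holomorphic there and grows at most polynomially over each compact subset. The following is a consequence of the theory of the Laplace transform \cite[Theorem 7.4.2]{Ho}.

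\begin{Lem}\label{lem-hull}
Let $f_1,f_2$ be moderate over convex open sets $U_1,U_2$, and equal over a nonempty open subset of $U_1\cap U_2$. Then they have a common moderate extension over the convex hull of $U_1\cup U_2$.
\end{Lem}

Let $F\supset\mu_{2n}$, the set $S$, the character $\psi$, the Gauss sums $g(a,c;b)$ and the symbols $(\ ,\ )_S^B$, $\xi_B$ and $[\ ]^{-B}$ be as in \cite[\S1]{LZ}. Fix a generator $\varpi$ of each prime of $\mathfrak o_S$, write $q=|\varpi|$, and let $\cN$ be the monoid generated by these elements. For $0\ne a\in\mathfrak o_S$ and $c\in\cN$ put
\[ \langle a,c\rangle=\prod_\varpi\left(\frac{a\varpi^{-v_\varpi(a)}}{\varpi}\right)^{v_\varpi(c)}. \]
This symbol is bimultiplicative, and it is the power residue symbol on coprime pairs. Since $-1$ is an $n$-th power, $\langle c,c'\rangle=(c',c)_S\langle c',c\rangle$ for all $c,c'\in\cN$.

Let $\Omega_S=\prod_i\mathfrak o_S^\times F_S^{\times,n_i}$, and let $\cM=\cM_S$ be the space of functions $\Psi$ on $(F_S^\times)^r$ with $\Psi(\be\bc)=(\be,\bc)_S^B\Psi(\bc)$ for $\be\in\Omega_S$. If every $n_i$ equals $n$, this is the space $\cM_B(\Omega)$ of \cite{LZ}. In general it is the subspace on which the rank-one series are normalized by a zeta function, as is assumed in \cite[\S4]{LZ}. (For $r=1$ and $n=b_1=2$, the larger space also produces the series $1/L(s,\chi)$ with $\chi$ quadratic.) We always take $\Psi\in\cM$.

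Put $\theta(m)=0$ for $m\le2$ and $\theta(m)=\frac1{2m}$ for $m\ge3$.

\begin{Lem}\label{lem-sieve}
Let $m=n/\gcd(n,b)\ge2$. Consider the matrix with entries $(\frac c{c'})^b$, taken to be zero unless $c$ and $c'$ are coprime, where $c,c'\in\cN$, $|c|\le M_1$ and $|c'|\le M_2$. Let $M=\max(M_1,M_2)$ and $M'=\min(M_1,M_2)$.
\begin{enumerate}
\item Its restriction to squarefree $c,c'$ has operator norm $\ll M^{1/2+\eps}M'^{1/6}$.
\item Let $\varrho(c)$ be the product of $q^{-1/2}$ over the primes $\varpi\mid c$ with $m\mid v_\varpi(c)$. After its entries are multiplied by $\varrho(c)\varrho(c')$, the whole matrix has norm $\ll M^{1/2+\eps}M'^{\theta(m)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The papers \cite{GL, BGL, dF} use a family of Hecke characters of order $m$ indexed by ideals. The character indexed by $(c)$ is the $m$-th power residue symbol of $c$ times an $S$-unit. There are finitely many units modulo $m$-th powers, so their bounds apply to our matrix. On squarefree elements the square of the norm is $\ll M^{1+\eps}$ for $m=2$ \cite[Theorem 1.1]{GL}, and $\ll M^\eps(M+(MM')^{2/3})$ for $m\ge3$ \cite[Theorem 1.3]{BGL}. This gives (1). On $m$-th power free elements, for $m\ge3$, it is
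\[ \ll M^\eps\big(M+M^{1-1/m}M'^{2/m}+M^{2/m}M'^{1-1/m}\big)\ll M^{1+\eps}M'^{1/m} \]
by \cite[Theorem 1.1]{dF}.

For (2), write $c=c_0c_1^m$ with $c_0$ free of $m$-th powers. On coprime pairs the symbol depends only on $c_0$ and $c_0'$. Removing the condition $(c,c')=1$ by M\"obius inversion costs $M^\eps$. By Cauchy's inequality it remains to note that, for each $c_0$,
\[ \sum_{|c_1|\le M}\varrho(c_0c_1^m)^2\le M^\eps\prod_{\varpi\mid c_0}\frac1{1-q^{-\eps}}\prod_\varpi\Big(1+\frac{q^{-1}}{q^\eps-1}\Big)\ll M^{2\eps}. \qedhere \]
\end{proof}

\section{The Local Factors}

In this section we separate the imaginary roots from the local factors of \cite{LZ} and estimate the coefficients of what remains.

\medskip

Fix a prime $\varpi$ and a dominant weight $\lambda$. Put $y^\beta=q^{-\beta(z)}$, $y_i=y^{\alpha_i}$ and $u=q^{-1/2}$. Let $\mathsf g_k=-1$ if $n\mid k$, and $\mathsf g_k=g(1,\varpi;k)/q$ otherwise. Let $\mu_i(\beta)=(\lambda+\rho-\beta)(h_i)$ and $\sigma_i\cdot\beta=\beta+\mu_i(\beta)\alpha_i$. The Chinta-Gunnells action \cite[Definition 2.5]{LZ} reads
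\begin{equation}\label{eqn-action}
y^\beta|\sigma_i=\frac{(1-u^2)y_i^{[\mu]}+\mathsf g_{b_i\mu}\,y_i^\mu(1-y_i^{-n_i})}{1-u^2y_i^{n_i}}\,y^\beta,
\end{equation}
where $\mu=\mu_i(\beta)$ and $[\mu]$ is the largest multiple of $n_i$ not exceeding $\mu$. We keep the numbers $\mathsf g_k/u$ $(n\nmid k)$, which have modulus one, fixed, and regard $u$ as a complex variable. All coefficients below are then polynomials in $u$. The identities of \cite[\S2]{LZ} remain valid, because they hold at $u=q^{-1/2}$ for every integer $q\ge2$.

Let $j(w)=\operatorname{sgn}(w)\prod_{\alpha\in\Phi(w)}y^{n(\alpha)\alpha}$, and put
\[ D_\re=\prod_{\alpha\in\Phi_+^\re}(1-u^2y^{n(\alpha)\alpha}),\qquad D_\im=\prod_{\alpha\in\Phi_+^\im}(1-u^2y^{n\alpha})^{\mult\alpha}. \]
Let $\Delta_\re$ and $\Delta_\im$ be the same products with $u=1$. The vectors $n(\alpha)\alpha$ are the real roots of the metaplectic root system $\widetilde\Phi$, whose Cartan matrix is $(a_{ij}n_j/n_i)$ (compare \cite{PP}). Its denominator identity is $\sum_wj(w)=\Delta_\re\widetilde\Delta_\im$, where $\widetilde\Delta_\im=\prod_{\alpha\in\widetilde\Phi_+^\im}(1-y^\alpha)^{\mult\alpha}$. The local factor of \cite{LZ} is therefore $E_qN^\circ$, where
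\[ E_q=\frac{\widetilde\Delta_\im D_\im}{\Delta_\im},\qquad N^\circ=D_\re\,\frac{\sum_wj(w)\,(1|w)}{\sum_wj(w)}=\sum_{\gamma\in Q_+}N_{\lambda,\gamma}\,y^\gamma. \]
The three products in $E_q$ are $W$-invariant and supported on $Q'$.

For fixed $q$, the convergence in the next lemma is contained in \cite[\S3]{PW}, and relations like \eqref{eqn-rec} appear in \cite{CFG, Fr, PW}. We include the proof because we need the dependence on $u$.

\begin{Lem}\label{lem-local}
\begin{enumerate}
\item The series $\widetilde\Delta_\im N^\circ$ converges absolutely for $|y_i|<1$, uniformly for $|u|\le1$.
\item The coefficients of $f=N^\circ$ and of $f=\widetilde\Delta_\im N^\circ$ satisfy
\begin{equation}\label{eqn-rec}
f_\gamma=\sum_{k\ge0}p_k\,f_{\sigma_i\cdot\gamma-k\alpha_i},
\end{equation}
where $p_k\in\mathbb C[u]$ depends on $\gamma$ and $i$, and $|p_k|\le4$ for $|u|\le1$. Moreover $u\mid p_0$, and $p_0=-u^2$ if $n_i\mid\mu_i(\gamma)$.
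\item For $u=q^{-1/2}$, the series $\widetilde\Delta_\im N^\circ$, $\widetilde\Delta_\im$ and $\Delta_\im$ converge absolutely over $X(0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We argue as in \cite[Proposition 3.5]{LZ}. Put $T_w(\beta)=j(w)(y^\beta|w)$. If $\ell(\sigma_iw)>\ell(w)$ and $Y=y^{w^{-1}\alpha_i}$, then \eqref{eqn-action} gives
\[ T_{\sigma_iw}(\beta)=\frac{-(1-u^2)Y^{n_i+[\mu]}\,T_w(\beta)+\mathsf g_{b_i\mu}(1-Y^{n_i})\,T_w(\sigma_i\cdot\beta)}{1-u^2Y^{n_i}}. \]
Here $n_i+[\mu]\ge\mu$. By induction, $T_w(\beta)$ is $y^{w^{-1}\cdot\beta}$ times a power series in the $y^\alpha$, $\alpha\in\Phi(w)$. For $|y_i|\le\delta<1$ and $|u|\le1$, the absolute values of the terms of this power series add up to at most $(4/(1-\delta))^{\ell(w)}$. The vector $w^{-1}\cdot0$ is a combination of the $\ell(w)$ distinct roots in $\Phi(w)$ with positive integer coefficients, so $d(w^{-1}\cdot0)/\ell(w)\to\infty$. Hence $\sum_wT_w(0)$ converges absolutely in the unit polydisc. So do $\sum_wj(w)$, $D_\re$ and $\Delta_\re^{-1}$. This proves (1), and also the convergence of $\widetilde\Delta_\im$ in the polydisc.

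(2) Pairing $w$ with $w\sigma_i$ gives $f/(1-u^2y_i^{n_i})=G+G|\sigma_i$. Here $(1-y_i^{n_i})G$ is $\sum_{\alpha_i\notin\Phi(w)}T_w(0)$ times a $\sigma_i$-invariant product supported on $Q'$. It is a power series in monomials attached to positive roots not proportional to $\alpha_i$, so it has finitely many terms on each line $\beta+\mathbb Z\alpha_i$. On such a line we may compute with rational functions of $y_i$. By \eqref{eqn-action}, $f$ has no pole at $y_i^{n_i}=1$ or at $u^2y_i^{n_i}=1$, so it is a Laurent polynomial there. Since $|\sigma_i$ is an involution,
\[ (1-u^2y_i^{-n_i})f=(1-u^2y_i^{n_i})\,(f|\sigma_i). \]
Divide by $1-u^2y_i^{-n_i}$, expand in powers of $y_i^{-1}$, and use \eqref{eqn-action}. This gives \eqref{eqn-rec}, with $p_0=\mathsf g_{-b_i\mu_i(\gamma)}$ if $n_i\nmid\mu_i(\gamma)$ and $p_0=(1-u^2)-1$ otherwise.

(3) By \eqref{eqn-rec}, absolute convergence of $\widetilde\Delta_\im N^\circ$ at a point $x$ with $x_i>0$ implies absolute convergence at $\sigma_ix$. So it holds over each $wC$, by induction on $\ell(w)$, and then over $X(0)$ by convexity. The same is true of the invariant series $\widetilde\Delta_\im$. Finally, $\Delta_\im$ is the series $\widetilde\Delta_\im$ of degree one, evaluated at $y^n$.
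\end{proof}

For $\lambda=0$ we write $N_\gamma=N_{0,\gamma}$, and let $v(\gamma)$ be the order of $N_\gamma$ at $u=0$.

\begin{Lem}\label{lem-coef}
\begin{enumerate}
\item For $\gamma\ne0$ we have $v(\gamma)\ge1$ and $|N_\gamma|\le C_0^{d(\gamma)}q^{-v(\gamma)/2}$, with $C_0$ independent of $\varpi$. If $n_i=1$ on the support of $\gamma$, then $v(\gamma)\ge2$.
\item If the supports of $\gamma$ and $\gamma'$ are disjoint and not adjacent, then $N_{\gamma+\gamma'}=N_\gamma N_{\gamma'}$. Also $N_{\alpha_i}=g(1,\varpi;b_i)/q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Setting $y_j=0$ for $j\notin I$ kills $T_w(0)$ and $j(w)$ unless $w\in W_I$. So it turns $N^\circ$ into the series of the subdiagram $I$, which is the product of the series of the components of $I$. This and \eqref{eqn-action} give (2). If $n_i=1$ on $I$, the series of $I$ involves only $u^2$.

At $u=0$ we have $1|\sigma_i=1$ for all $i$, so $N^\circ=1$. By Lemma \ref{lem-local}(1), $N^\circ$ is bounded on a small polydisc, uniformly for $|u|\le1$. Hence $|N_\gamma|\le C_0^{d(\gamma)}$ for $|u|\le1$, and Schwarz's lemma completes the proof of (1).
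\end{proof}

\begin{Def}\label{def-chain}
A \emph{chain} $P$ is a subdiagram of type $A_k$, $k\ge2$, in which only the two end vertices may have neighbors outside $P$. A \emph{system of chains} is a set of disjoint chains with no edges between them. We denote their union by $I$ and its complement by $J$.
\end{Def}

When working with a chain $P$, we number its vertices $1,\dots,k$ in order and write $n_P$ for the common value of the $n_i$. We extend the sequence $\gamma_1,\dots,\gamma_k$ by the boundary values $\gamma_0=\sum_{j\notin P}|a_{1j}|\gamma_j$ and $\gamma_{k+1}=\sum_{j\notin P}|a_{kj}|\gamma_j$. Then $\gamma(h_i)=2\gamma_i-\gamma_{i-1}-\gamma_{i+1}$ for $i\in P$. Put
\[ \var_P\gamma=\sum_{i=0}^k|\gamma_{i+1}-\gamma_i|,\qquad \partial_P\gamma=\gamma_0+\gamma_{k+1}. \]
A convex sequence first decreases and then increases. So for $\gamma\ge0$,
\begin{equation}\label{eqn-convex}
\var_P\gamma\le\partial_P\gamma\qquad\text{if } \gamma(h_i)\le0 \text{ for all } i\in P.
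\end{equation}
Call a pair $(a,b)$ \emph{marked} if one entry is $0$ and the other is a positive multiple of $n_P$. Let $\omega(a,b)$ be $\frac12|a-b|+1$ for a marked pair and $\frac12|a-b|$ otherwise.

\begin{Lem}\label{lem-var}
Fix a system of chains, and let $\gamma\in Q_+$.
\begin{enumerate}
\item If $d_J(\gamma)>0$, then $v(\gamma)\ge1+\frac12\sum_P(\var_P\gamma-\partial_P\gamma)$.
\item If $\gamma$ is supported in a chain $P$ with $n_P\ge2$, then $v(\gamma)\ge\omega(\gamma):=\sum_{i=0}^k\omega(\gamma_i,\gamma_{i+1})$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use induction on $d(\gamma)$. Suppose that $\gamma(h_i)>0$ at a vertex $i$ of a chain, and write $(a,c,b)=(\gamma_{i-1},\gamma_i,\gamma_{i+1})$. Relation \eqref{eqn-rec} expresses $N_\gamma$ through the coefficients in which $c$ is replaced by $t$, where $0\le t\le c^*=a+b+1-c\le c$. The term $t=c^*$ carries the factor $p_0$. If $c^*=c$, we move that term to the left side, which does not affect the order. The function $|t-a|+|t-b|$ is convex and symmetric about $(a+b)/2$. So $\var_P$ does not decrease when $t<c^*$, and it decreases by at most $2$ when $t=c^*$. Since $u\mid p_0$, this gives the induction step for (1). If there is no such vertex $i$, then (1) follows from \eqref{eqn-convex} and $v(\gamma)\ge1$.

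For (2), let $\gamma\ne0$ and let $i$ be the first vertex at which $\gamma_i$ is maximal. Then $\gamma(h_i)>0$. The same argument applies unless lowering $c$ destroys a marked pair. In that case $n_P\mid c$ and $\min(a,b)=0$. Put $b'=\max(a,b)\le c$. If $b'<c-1$, there are no terms and $N_\gamma=0$. If $b'=c-1$, the only term is $t=c^*=0$; here $\omega$ drops by at most $2$, and $p_0=-u^2$ because $\mu_i(\gamma)=-c$. If $b'=c$, there are two terms, and neither changes $\var_P$. For $t=c^*=1$ one marked pair is lost, and $u\mid p_0$. For $t=0$ the marked pair moves to the other side of $i$.
\end{proof}

\section{The Coefficients and the Imaginary Roots}

In this section we define $Z^\circ$ and $E$, continue $E$, and show that the continuation of $Z^\circ$ does not depend on $S$.

\medskip

For $\bc\in\cN^r$ put $\gamma_\varpi=\sum_iv_\varpi(c_i)\alpha_i$ and $\log\bc=\sum_i(\log|c_i|)\alpha_i$. Let $\bm$ be an $r$-tuple of nonzero $S$-integers, with weights $\lambda_\varpi=\sum_iv_\varpi(m_i)\omega_i$. Define
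\begin{equation}\label{eqn-coef}
a(\bc)=\Psi(\bc)\prod_i\langle m_i,c_i\rangle^{-b_i}\langle c_i,c_i\rangle^{b_i}\prod_{i<j}\langle c_i,c_j\rangle^{2b_{ij}}\prod_\varpi N_{\lambda_\varpi,\gamma_\varpi},
\end{equation}
\[ Z^\circ(z;\bm,\Psi)=\sum_{\bc\in\cN^r}a(\bc)\prod_i|c_i|^{-z_i},\qquad E(z)=\prod_\varpi E_q. \]
Both converge absolutely when all $x_i$ are large. By the twisted multiplicativity \cite[(3.3), (3.4)]{LZ}, the same formulas with $E_qN^\circ$ in place of $N^\circ$ give the series $Z$ of Lee and Zhang. We omit its factor $|\bm|_P^{\mathbf s}$, which is entire and has no zeros. Multiplying $c_i$ by an $n_i$-th power changes only the last product in \eqref{eqn-coef}. Since $E_q$ is supported on $Q'$, it follows that
\[ Z(z;\bm,\Psi)=E(z)\,Z^\circ(z;\bm,\Psi). \]

Let $q_0$ be the least norm of a prime of $\mathfrak o_S$, and let $t_0=\log\Gamma/(n\log q_0)$. Let $Y$ be the interior of the set of $x\in X(0)$ for which $\sum_{\alpha\in\Phi_+^\im}\mult(\alpha)q_0^{-n\alpha(x)}$ converges (compare \cite[\S10.6]{Kac}). It is convex and $W$-invariant, and it contains $X(t_0)$.

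\begin{Prop}\label{prop-E}
The function $E$ is meromorphic and $W$-invariant over $Y$.
\end{Prop}

\begin{proof}
Positive imaginary roots of $\Phi$ and of $\widetilde\Phi$ are positive on the open set $X(0)$. So on a compact subset of $Y$ they satisfy $\alpha(x)\ge\delta\,d(\alpha)$ for some $\delta>0$. In either system, the roots with $d(\alpha)=k$ have total multiplicity at most $r^k$. Hence, for large $T$, the factors of $E$ with $q>T$ and $d(\alpha)>T$ form a normally convergent product. Those with $q>T$ and $d(\alpha)\le T$ give a finite product of partial Dedekind zeta functions and their inverses. For each $q\le T$, the product $D_\im$ converges over $Y$, and $\widetilde\Delta_\im/\Delta_\im$ is meromorphic by Lemma \ref{lem-local}(3). The invariance holds over $X(t)$ for large $t$, and hence over $Y$.
\end{proof}

When we enlarge $S$, we keep the remaining generators $\varpi$, and we extend $\psi$ so that it is trivial on the new ring of $S$-integers and on the local integers at the new places. The Gauss sums at the remaining primes are then unchanged.

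\begin{Lem}\label{lem-S}
Let $S'=S\cup\{\varpi\}$, and let $\bm$ be prime to $\varpi$. Each $Z_S^\circ(z;\bm\varpi^\lambda,\Psi)$ is a linear combination of the series $Z_{S'}^\circ(z;\bm,\Psi')$, with coefficients that become holomorphic over $X(0)$ after multiplication by $\widetilde\Delta_\im$. Moreover, the span of all the series $Z_S^\circ$, over the field of functions meromorphic over $X(0)$, equals that of all the series $Z^\circ_{S'}$.
\end{Lem}

\begin{proof}
Let $\mathfrak o_v^\times$ be the local unit group at $\varpi$, and let $G=(F_S^\times\times\mathfrak o_v^\times)^r$. The group $\Omega_{S'}$ is isotropic, and $\Omega_{S'}G=(F_{S'}^\times)^r$. So restriction identifies $\cM_{S'}$ with the space of functions on $G$ that are invariant under $n_i$-th powers in the $i$-th variable and satisfy the rule defining $\cM_S$ for $\be\in(\mathfrak o_S^\times)^r$.

By reciprocity, $\chi_\lambda(\bc)=[\varpi^\lambda/\bc]^{-B}$ and $\xi_B(\varpi^\gamma,\bc)$ extend to characters of $G$. The $\chi_\lambda$ are trivial on $(\mathfrak o_S^\times)^r$. For $0\le\lambda(h_i)<n_i$, their restrictions are exactly the characters of $\prod_i\mathfrak o_v^\times/\mathfrak o_v^{\times,n_i}$. Hence $\cM_{S'}=\bigoplus\chi_\lambda\cM_S$, the sum being over these $\lambda$. The function
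\[ \Psi_\gamma(\bc)=[\bm/\varpi^\gamma]^{-B}\,\xi_B(\varpi^\gamma,\bc)\,\Psi(\varpi^\gamma\bc) \]
lies in $\cM_{S'}$, because $\xi_B(\varpi^\gamma,\be)(\be,\varpi^\gamma)_S^B=1$ for $S$-units $\be$. It depends only on $\gamma$ modulo $Q'$. Separating the powers of $\varpi$, we get
\[ Z_S^\circ(z;\bm\varpi^\lambda,\Psi)=\sum_\gamma N_{\lambda,\gamma}\,y^\gamma\,Z_{S'}^\circ(z;\bm,\chi_\lambda\Psi_\gamma). \]
The first assertion now follows from Lemma \ref{lem-local}(3). As $\Psi$ runs through a basis and $0\le\lambda(h_i)<n_i$, these relations form a square system whose matrix is the identity at $y=0$, so they can be inverted. Finally, $Z_{S'}^\circ(z;\bm\varpi^\lambda,\Psi')=Z_{S'}^\circ(z;\bm,\chi_\lambda\Psi')$ for all integral $\lambda$.
\end{proof}

\section{Rank-One Computations}

In this section we recall the properties of Kubota's series, and use the resulting functional equations to reduce the continuation of $Z^\circ$ to an estimate in the directions of the cone $K$.

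\medskip

Let $\zeta_S$ be the Dedekind zeta function without its factors at $S$. Fix $i$, put $m=n_i$, and let $\cM_i$ be the space $\cM$ for the $1\times1$ matrix $(b_i)$. For $\Psi\in\cM_i$, $0\ne a\in\mathfrak o_S$ and $e\in\cN$, set
\[ \cD_e(z,a,\Psi)=\sum_{c\in\cN,\ (c,e)=1}g(a,c;b_i)\Psi(c)|c|^{-1-z}\qquad(z\in\mathbb C). \]
We use Kubota's theory in the following form; see \cite{BB} and \cite[Theorem 4.1]{LZ}, and \cite{Di} for the growth. The function $(z^2-m^{-2})\zeta_S(1+mz)\cD_1(z,a,\Psi)$ is entire of finite order. Its value at $z$ is $|a|^{-z}$ times a linear combination of the values at $-z$ for a basis of $\cM_i$. The coefficients are meromorphic, are moderate over $x<0$, and depend on $a$ only through its class in $F_S^\times/F_S^{\times,m}$.

The next lemma removes a coprimality condition by a device that goes back to \cite{HBP}.

\begin{Lem}\label{lem-kubota}
Let $m\ge2$ and $|\Psi|\le1$, and let $a$ be free of $m$-th powers. For $x\ge\frac12-\frac1{4n}$, the function $(z-1/m)\cD_e(z,a,\Psi)$ is holomorphic and
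\[ \ll|e|^\eps|a|^{\frac1{8n}+\eps}(1+|z|)^{O(1)}. \]
\end{Lem}

\begin{proof}
We may assume $\eps\le\frac1{8n}$. For $e=1$ this is the Phragm\'en-Lindel\"of bound between the lines $x=\pm(\frac12+\eps)$. Let $\varpi\nmid e$ and $k=v_\varpi(a)<m$. Then $g(a,\varpi^l;b_i)=0$ unless $l=0$ or $l=k+1$. By twisted multiplicativity and reciprocity,
\[ \cD_e(z,a,\Psi)=\cD_{e\varpi}(z,a,\Psi)+g(a,\varpi^{k+1};b_i)\,q^{-(k+1)(1+z)}\,\cD_{e\varpi}(z,a',\Psi'). \]
Here $a'$ is obtained from $a$ by replacing the exponent $k$ by the least nonnegative residue of $-k-2$ modulo $m$, and $\Psi'(c)=(\varpi^{k+1},c)_S^{b_i}\Psi(\varpi^{k+1}c)$ lies in $\cM_i$. The coefficient has modulus at most $q^{-1/2}$ for $x\ge0$. By iteration,
\[ \cD_{e\varpi}(z,a,\Psi)=\cD_e(z,a,\Psi)+\sum_{j\ge1}\kappa_j(z)\,\cD_e(z,a_j,\Psi_j), \]
with $|\kappa_j|\le q^{-j/2}$, $|a_j|\le q^m|a|$ and $|\Psi_j|\le1$. So each prime divisor of $e$ multiplies the implied constant by at most $1+q^{1/4}\sum_{j\ge1}q^{-j/2}\le5$.
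\end{proof}

For $\alpha\in\Phi_+^\re$ put
\[ \zeta_\alpha^*(z)=\alpha(z)\big(\alpha(z)^2-n(\alpha)^{-2}\big)\,\zeta_S\big(1+n(\alpha)\alpha(z)\big). \]
This function is moderate over $\mathbb R^r$. Let $\vec Z$ be the vector of the series $Z^\circ(z;\bm,\Psi)$, as $\Psi$ runs through a basis of $\cM$.

\begin{Prop}[\cite{LZ}]\label{prop-fe}
For large $T$, the function $\zeta_{\alpha_i}^*\vec Z$ is moderate over $V_i=\{x: x_i>-1,\ x_j>T \text{ for } j\ne i\}$, and
\begin{equation}\label{eqn-fe}
(\zeta_{\alpha_i}^*\vec Z)(z)=M_i(z_i)\,(\zeta_{\alpha_i}^*\vec Z)(\sigma_iz)
\end{equation}
where both sides are defined. Here $M_i$ is a meromorphic matrix that is moderate over $x_i<0$. The same holds with $Z$ in place of $Z^\circ$.
\end{Prop}

\begin{proof}
For $Z$ this is \cite[Proposition 4.6]{LZ} together with the Phragm\'en-Lindel\"of argument in the proof of \cite[Theorem 5.7]{LZ}. The bounds there are polynomial in $\operatorname{Im}z_i$ by Stirling's formula, and the space $\cM$ is preserved because $n_i\mid a_{ij}n_j$. For large $t$, the function $E^{-1}$ is a $W$-invariant, absolutely convergent Dirichlet series over $X(t)$, and $X(t)$ contains $V_i$ when $T$ is large. This gives the statement for $Z^\circ$.
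\end{proof}

Let $R\subset\Phi_+^\re$ be a finite set containing the simple roots, and put $\Lambda_R=\vec Z\prod_{\alpha\in R}\zeta_\alpha^*$. By Lemma \ref{lem-hull} there is a largest convex open set $U_R$, containing a translate of $C$, over which $\Lambda_R$ is moderate. It increases with $R$, so $U=\bigcup_RU_R$ is convex and open, and $Z^\circ$ is meromorphic over $U$. Put $\Pi_R(z)=\prod_{\alpha\in R}(\alpha(z)-1/n(\alpha))$. The other factors of $\zeta_\alpha^*$ have moderate inverses over $C$, so $\Pi_R\vec Z$ is moderate over $U_R\cap C$.

\begin{Lem}\label{lem-reflect}
If $x\in U$ and $x_i>0$, then $\sigma_ix\in U$. Hence $U$ contains the convex hull of $W(U\cap C)$.
\end{Lem}

\begin{proof}
Choose $R$ such that $x\in U_R$ and $R\setminus\{\alpha_i\}$ is stable under $\sigma_i$. We have $V_i\subset U_R$. The function $M_i(z_i)\Lambda_R(\sigma_iz)$ is moderate over $\sigma_i(U_R\cap\{x_i>0\})$, and by \eqref{eqn-fe} it agrees with $\Lambda_R$ over an open subset of $V_i$. Apply Lemma \ref{lem-hull}. The second assertion follows by induction on the length.
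\end{proof}

For a polynomial $\Pi$, a smooth function $\phi$ supported in $[-1,1]^r$, and a real vector $\beta\ge0$, define
\[ \cS(\beta;\phi,\Pi)=\sum_\bc a(\bc)\,\big(\Pi(-\partial)\phi\big)(\log\bc-\beta). \]
With $\hat\phi(z)=\int\phi(\xi)\exp(\xi(z))\,d\xi$ and all $x_i$ large, we have
\begin{equation}\label{eqn-mellin}
\cS(\beta;\phi,\Pi)=\frac1{(2\pi i)^r}\int_{\RE z=x}\Pi(z)Z^\circ(z)\hat\phi(z)\exp(\beta(z))\,dz.
\end{equation}
We write $\cS(\beta)$ for this sum when $\Pi=\prod_i(z_i-1/n_i)$.

\begin{Prop}\label{prop-reduce}
Let $\kappa$ be continuous and homogeneous of degree one on $\{\beta\ge0\}$. Suppose that, for some $k$ and for all $\Psi$, $\phi$ and $\beta\ge0$,
\[ \cS(\beta)\ll_\Psi\|\phi\|_{C^k}\exp(\kappa(\beta)). \]
If $\tau\in\overline C$ satisfies $\kappa(\beta)\le\beta(\tau)$ for all $\beta\in K$, then $X(\tau)\subset U$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem-reflect} it suffices to show that $\tau+C\subset U$. If this fails, there is a point $x\in(\tau+C)\cap\partial U$. Let $\beta\ge0$ with $d(\beta)=1$. If $\beta\in K$, then $\kappa(\beta)<\beta(x)$. Otherwise $\beta(h_i)>0$ for some $i$. The point $\frac34x+\frac14\sigma_ix$ lies in $C$, and it lies in $\overline U$ by Lemma \ref{lem-reflect}. The value of $\beta$ there is $\beta(x)-\frac14x_i\beta(h_i)$. So $\beta(x')<\beta(x)$ for some $x'\in U\cap C$.

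These inequalities are open conditions on $\beta$. By compactness, finitely many points $x'$ suffice, and they lie in one set $U_R$. For each direction of $\beta$, either use the hypothesis or move the contour in \eqref{eqn-mellin} to one of the points $x'$. We obtain $\delta>0$ and $k'$ with
\[ \cS(\beta;\phi,\Pi_R)\ll\|\phi\|_{C^{k'}}\exp\big(\beta(x)-\delta\,d(\beta)\big)\qquad\text{for all }\beta\ge0. \]
Choose $\phi_0$ supported in $(-1,1)^r$ whose translates by $Q$ add up to $1$, and put $\phi_z(\xi)=\phi_0(\xi)\exp(-\xi(z))$. Then
\[ \Pi_R(z)Z^\circ(z)=\sum_{\beta\in Q_+}\exp(-\beta(z))\,\cS(\beta;\phi_z,\Pi_R), \]
and the right side is moderate over $x-\delta+C$. Thus $x\in U_R$, a contradiction.
\end{proof}

\section{Sums over Boxes}

In this section we give three estimates for $\cS(\beta)$. The first applies to variables that are much longer than their neighbors, the second to variables that are not, and the third to chains.

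\medskip

Fix a small $\eps>0$. We assume that $S$ is so large that the $m_i$ are units and $q^\eps\ge(2r)^rC_0$ for every $\varpi$. Then all $\lambda_\varpi$ vanish, and
\begin{equation}\label{eqn-size}
|N_\gamma|\le q^{-v(\gamma)/2+\eps d(\gamma)}(2r)^{-rd(\gamma)},\qquad \sum_{\gamma>0}(2r)^{-d(\gamma)}\le1.
\end{equation}
We write $\lessapprox$ for an inequality up to a factor $O(\exp(c\,\eps\,d(\beta)))$, where $c$ depends only on $A$, $B$ and $n$. In bounds for $\cS(\beta)$, a factor $\|\phi\|_{C^k}$ is understood. By Fourier inversion, we may replace $\phi$ by a product of functions of one variable, each supported in $[-2,2]$. So we sum over the box $\big|\log|c_i|-\beta_i\big|\le2$.

Fix a graph on $\{1,\dots,r\}$ containing all edges of the Dynkin diagram; unless stated otherwise, it is the diagram itself. A \emph{piece} of $\bc$ is a pair $(\varpi,\gamma)$, where $\gamma$ is the restriction of $\gamma_\varpi$ to a connected component of its support. By Lemma \ref{lem-coef}(2), the last product in \eqref{eqn-coef} is the product of the $N_\gamma$ over the pieces of $\bc$. We denote it by $N(\bc)$.

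In each estimate we declare certain vectors $\gamma$ \emph{free} and the others \emph{fixed}. We factor $\bc=\be\bc'$, where $\be$ consists of the fixed pieces and $\bc'$ of the free ones, and we put $\beta'=\beta-\log\be$. The only condition linking $\bc'$ to $\be$ is that each $c_i'$ be prime to $e_i$ and to the $e_j$ with $j$ adjacent to $i$.

\begin{Lem}\label{lem-rankin}
Let $f(\gamma)\le\frac12v(\gamma)-1$ for all fixed $\gamma$. Then
\[ \sum_\be|N(\be)|\prod_{(\varpi,\gamma)}q^{f(\gamma)}\lessapprox1, \]
where $d(\log\be)\le d(\beta)+2r$ and the product is over the pieces of $\be$. In particular, if $\gamma(x)\ge\frac12$ for all fixed $\gamma$, then $\sum_\be|N(\be)|\exp(\beta'(x))\lessapprox\exp(\beta(x))$.
\end{Lem}

\begin{proof}
Insert the factor $\exp(-2\eps\,d(\log\be))$. By \eqref{eqn-size}, the resulting sum is at most $\prod_\varpi\prod_{\gamma>0}(1+q^{-1-\eps}(2r)^{-d(\gamma)})$, which is finite. For the last assertion take $f(\gamma)=-\gamma(x)$.
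\end{proof}

Call a vertex $i$ \emph{long} for $\beta$ if
\[ \sum_{j\ne i,\ n_i\nmid a_{ij}}\beta_j\le\frac{\beta_i}n. \]

\begin{Prop}\label{prop-long}
If $I$ is a set of pairwise nonadjacent long vertices, then
\[ \cS(\beta)\lessapprox\exp\Big(\tfrac12d(\beta)-\tfrac1{8n}d_I(\beta)\Big). \]
\end{Prop}

\begin{proof}
Let the free vectors be the $\alpha_i$, $i\in I$, and fix $\be$. Let $a_i$ be $m_i\prod_je_j^{-a_{ij}}$, with the exponents of the primes reduced to $[0,n_i)$. By \eqref{eqn-coef} and reciprocity, $a(\be\bc')$ is a root of unity depending on $\be$, times
\[ N(\be)\,\frac{\Psi(\be\bc')}{(\bc',\be)_S^B}\prod_{i\in I}\frac{g(a_i,c_i';b_i)}{|c_i'|}. \]
The Gauss sums vanish unless the $c_i'$ are squarefree, so that condition may be dropped. The middle factor is a bounded element of $\bigotimes_{i\in I}\cM_i$. On expanding it in a basis, the sum over $\bc'$ becomes a product of sums over the single variables $c_i'$.

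If $n_i\ge2$, the sum over $c_i'$ is a Mellin integral of a function $(z_i-1/n_i)\cD_e(z_i,a_i,\cdot)$. Put $l=\log|e_i|$. Since $i$ is long, $\log|a_i|\le nl+\beta_i+O(1)$. By Lemma \ref{lem-kubota} the sum is
\[ \lessapprox\exp\Big(\big(\tfrac12-\tfrac1{4n}\big)(\beta_i-l)+\tfrac1{8n}(nl+\beta_i)\Big)\le\exp\Big(\big(\tfrac14-\tfrac1{8n}\big)\beta_i+\tfrac14\beta_i'\Big). \]
If $n_i=1$, the Gauss sums are $0$ or $\pm1$, so the sum is $O(1)$ and the same bound holds. Now apply Lemma \ref{lem-rankin} with $x_i=\frac14$ on $I$ and $x_j=\frac12$ elsewhere, noting that $\beta_j'=O(1)$ for $j\notin I$.
\end{proof}

In the next two proofs we restrict each $c_i$ to a class of $F_S^\times/F_S^{\times,n}$. Then $\Psi$ is constant, and the entries of any symbol $\langle c_i,c_j\rangle$ may be interchanged. By bimultiplicativity, the sum over $\bc'$ for a given $\be$ is $O(|N(\be)|)$ times a sum of the form
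\begin{equation}\label{eqn-free}
\sum_{\bc'}N(\bc')\prod_if_i(c_i')\prod_{i<j}\langle c_i',c_j'\rangle^{2b_{ij}},
\end{equation}
where $|f_i|\le1$ and $f_i$ is supported on $\big|\log|c|-\beta_i'\big|\le2$.

\begin{Prop}\label{prop-star}
Let $I$ be a set of vertices. For each $i\in I$, let $L_i$ be a set of vertices outside $I$ whose only neighbor in $I$ is $i$. Suppose that the $a_{ij}$, $j\in L_i$, lie in one nonzero class modulo $n_i$. Then
\[ \cS(\beta)\lessapprox\exp\Big(\tfrac12d(\beta)-\tfrac14\sum_{i\in I}\min\big(\beta_i,d_{L_i}(\beta)\big)\Big). \]
\end{Prop}

\begin{proof}
We may assume that no $L_i$ is empty. Add to the diagram all edges inside each $L_i$. Let the free vectors be the $\alpha_j$ with $j$ in $I$ or in some $L_i$. Then $c_i'$ and $c_i''=\prod_{j\in L_i}c_j'$ are squarefree, and $|N(\bc')|\le\prod_j|c_j'|^{-1/2}$.

We view \eqref{eqn-free} as a bilinear form in the tuples $(c_i')_{i\in I}$ and $(c_i'')_{i\in I}$. The symbols and coprimality conditions within $I$, and those within $\bigcup L_i$, go into the two coefficient vectors. By the divisor bound, these vectors have $\ell^2$-norm $\lessapprox1$. The kernel is the tensor product, over $i\in I$, of matrices as in Lemma \ref{lem-sieve}(1). Hence \eqref{eqn-free} is $\lessapprox\exp(\beta'(x))$ for a vector $x$ of the following kind. For each $i\in I$ it equals $\frac14$ on one of the sets $\{i\}$, $L_i$ and $\frac12$ on the other, and it equals $\frac12$ at all remaining vertices. There are finitely many such $x$, and each has $\gamma(x)\ge\frac12$ for all fixed $\gamma$. Lemma \ref{lem-rankin} gives $\cS(\beta)\lessapprox\max_x\exp(\beta(x))$, which is the claim.
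\end{proof}

\begin{Prop}\label{prop-eta}
Let each vertex have at most $\nu$ neighbors, and let $\eta=1/(11n^2(\nu+1))$. Then $\cS(\beta)\lessapprox\exp((\frac12-\eta)d(\beta))$ for all $\beta\ge0$.
\end{Prop}

\begin{proof}
Let $I_1$ be the set of long vertices and $I_2$ its complement. The diagram can be colored with $\nu+1$ colors. Applying Proposition \ref{prop-long} to one color class of $I_1$, we save at least $d_{I_1}(\beta)/(8n(\nu+1))$ over the exponent $\frac12d(\beta)$. This suffices if $I_2$ is empty, as it is for $n=1$.

For $i\in I_2$ there is a set $J_i$ of neighbors, with the $a_{ij}$ in one nonzero class modulo $n_i$, such that $d_{J_i}(\beta)>\beta_i/(n(n-1))$. Put each vertex of $I_2$ into $I$ independently with probability $1/(\nu+1)$. For $i\in I$, let $L_i$ be the set of $j\in J_i\setminus I$ that have no other neighbor in $I$. Given that $i\in I$, each $j\in J_i$ lies in $L_i$ with probability at least $(1-\frac1{\nu+1})^\nu>\frac4{11}$. Also
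\[ \min\big(\beta_i,d_{L_i}(\beta)\big)\ge\frac{d_{L_i}(\beta)}{d_{J_i}(\beta)}\min\big(\beta_i,d_{J_i}(\beta)\big). \]
Taking expectations, we find a choice of $I$ for which Proposition \ref{prop-star} saves at least $d_{I_2}(\beta)/(11n(n-1)(\nu+1))$. Since $8n+11n(n-1)\le11n^2$, one of the two savings is at least $\eta\,d(\beta)$.
\end{proof}

\begin{Prop}\label{prop-chain}
For any system of chains, $\cS(\beta)\lessapprox\exp(\kappa(\beta))$, where
\[ \kappa(\beta)=\tfrac12d_J(\beta)+\sum_P\Big(\tfrac14\var_P\beta+\tfrac14\partial_P\beta+\theta(n_P)\,d_P(\beta)\Big). \]
\end{Prop}

\begin{proof}
Let the free vectors be those supported in $I$. Then \eqref{eqn-free} is a product, over the chains, of the sums
\[ \Sigma_P=\sum_{\bc\in\cN^k}N(\bc)\prod_{i=1}^kf_i(c_i)\prod_{i=1}^{k-1}\langle c_i,c_{i+1}\rangle^{-b}, \]
where $b$ is the common value of the $b_i$ on $P$. Write $\theta=\theta(n_P)$. We claim that
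\begin{equation}\label{eqn-claim}
\Sigma_P\lessapprox\exp\big(\tfrac14\var_P\beta'+\theta\,d_P(\beta)\big).
\end{equation}
Assume this. We have $\var_P\beta'\le\var_P\beta+\sum(\var_P\gamma)\log q$, the sum being over the pieces of $\be$. The coordinates of $\log\be$ and $\beta$ on $J$ differ by $O(1)$. So the proposition follows from Lemma \ref{lem-rankin} with
\[ f(\gamma)=\tfrac14\sum_P(\var_P\gamma-\partial_P\gamma)-\tfrac12d_J(\gamma), \]
which is allowed by Lemma \ref{lem-var}(1).

If $n_P=1$, every piece has $v(\gamma)\ge2$, and the proof of Lemma \ref{lem-rankin} gives $\Sigma_P\lessapprox1$. Now let $n_P\ge2$. We shall write $\Sigma_P$ as a matrix coefficient of a product of operators.

The \emph{state} $\xi_i$ of $\bc$ at $i$ is the set of its pieces whose support contains $i$. It determines $c_i$. We consider only states that occur for some $\bc$ in the box. Call $\xi_i$ and $\xi_{i+1}$ \emph{compatible} if they contain the same pieces whose support includes both $i$ and $i+1$, and no prime occurs among the remaining pieces of both. The support of a piece is an interval. So the tuples $\bc$ in the box correspond bijectively to the sequences $(\xi_1,\dots,\xi_k)$ in which consecutive states are compatible. Give a state the mass $\pi(\xi)=\prod_{(\varpi,\gamma)\in\xi}(2r)^{-d(\gamma)}$. By \eqref{eqn-size}, the states with a given value of $c_i$ have total mass at most $1$.

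Put $w(c,c')=\prod_\varpi q^{-\omega(v_\varpi(c),v_\varpi(c'))/2}$ and $c_0=c_{k+1}=1$. The product of $q^{-\omega(\gamma)/2}$ over the pieces of $\bc$ equals $\prod_{i=0}^kw(c_i,c_{i+1})$. Therefore
\[ \Sigma_P=\sum_{\xi_1,\dots,\xi_k}w(1,c_1)\,w(c_k,1)\prod_{i=1}^k\pi(\xi_i)F_i(\xi_i)\prod_{i=1}^{k-1}T_i(\xi_i,\xi_{i+1}). \]
Here $T_i=w(c_i,c_{i+1})\langle c_i,c_{i+1}\rangle^{-b}$ for compatible states, and $T_i=0$ otherwise. The function $F_i$ is $f_i(c_i)$ times the product of $N_\gamma\,q^{\omega(\gamma)/2}(2r)^{d(\gamma)|\operatorname{supp}\gamma|}$ over the pieces whose support begins at $i$. By Lemma \ref{lem-var}(2) and \eqref{eqn-size}, $|F_i|\lessapprox1$. Since $w(1,c)=w(c,1)=|c|^{-1/4}\varrho(c)$, the two end factors have norms $\ll\exp(\beta_1'/4)$ and $\ll\exp(\beta_k'/4)$ in $L^2(\pi)$.

It remains to bound $T_i$ as an integral operator between the spaces $L^2(\pi)$. It is block diagonal, the blocks being indexed by the set of common pieces. In one block we have $c_i=hc$ and $c_{i+1}=h'c'$ with $h,h'$ constant, $|c|\asymp M_1=\exp(\beta_i')/|h|$ and $|c'|\asymp M_2=\exp(\beta_{i+1}')/|h'|$. Up to unimodular factors depending on one variable, the kernel is
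\[ w(h,h')\,|cc'|^{-1/4}\varrho(c)\varrho(c')\Big(\frac c{c'}\Big)^{-b}. \]
The states with a given $c$ have mass at most $1$, and likewise for $c'$. So by Cauchy's inequality the norm of the block is at most the $\ell^2$ operator norm of this matrix. By Lemma \ref{lem-sieve}(2) it is
\[ \lessapprox w(h,h')\max\Big(\frac{M_1}{M_2},\frac{M_2}{M_1}\Big)^{1/4}M_1^\theta. \]
Since $w(h,h')\le\min(|h|/|h'|,|h'|/|h|)^{1/4}$, we get $\|T_i\|\lessapprox\exp(\frac14|\beta_{i+1}'-\beta_i'|+\theta\beta_i)$. Multiplying these bounds proves \eqref{eqn-claim}.
\end{proof}

\section{The Multiple Dirichlet Series}

In this section we prove the continuation of $Z^\circ$ and $Z$, and then locate the singularities that stop the continuation of $Z$. The set $S$ is arbitrary again.

\begin{Thm}\label{thm-main}
Let $A$ be any symmetrizable generalized Cartan matrix, and let $n$, $F$, $S$, $\bm$ and $\Psi\in\cM$ be arbitrary. Let $\mathfrak X$ be the convex hull of the following sets:
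\begin{enumerate}
\item $X(\frac12-\eta)$, where $\eta=1/(11n^2(\nu+1))$ and $\nu$ is the largest number of neighbors of a vertex;
\item $X(\tau)$ for each system of chains, where $\tau_i=\theta(n_i)$ for $i\in I$ and $\tau_j=\frac12+\frac12\sum_{i\in I}|a_{ij}|$ for $j\in J$.
\end{enumerate}
Then $Z^\circ(z;\bm,\Psi)$ continues meromorphically over $\mathfrak X$. Over $\mathfrak X\cap C$ its poles lie on the hyperplanes $\alpha(z)=1/n(\alpha)$, $\alpha\in\Phi_+^\re$, and on the zeros of the local factors $\widetilde\Delta_\im$. The series $Z(z;\bm,\Psi)$ continues meromorphically over $\mathfrak X\cap Y$, and in particular over $X(\max\{\frac12-\eta,t_0\})$. Both series satisfy the functional equations \eqref{eqn-fe} in these $W$-invariant domains.
\end{Thm}

\begin{proof}
Fix $\eps>0$ and enlarge $S$ as in Section 5. For $\beta\in K$, \eqref{eqn-convex} shows that the function $\kappa$ of Proposition \ref{prop-chain} satisfies $\kappa(\beta)\le\beta(\tau)$, with $\tau$ as in (2). By Propositions \ref{prop-reduce}, \ref{prop-eta} and \ref{prop-chain}, the convex set $U$ contains $X(\frac12-\eta+c\eps)$ and all the sets $X(\tau+c\eps)$, where $c$ does not depend on $S$ or $\eps$. Over $U\cap C$ the poles lie on the zeros of the polynomials $\Pi_R$. Lemma \ref{lem-S} carries the continuation back to the original $S$, and it adds poles only at zeros of the factors $\widetilde\Delta_\im$. Now let $\eps\to0$. The assertion about $Z$ follows from Proposition \ref{prop-E}, and the functional equations persist by analytic continuation.
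\end{proof}

Now let $A$ be indecomposable of indefinite type. There is a positive root $\alpha$ with $(\alpha,\alpha)<0$, and $\bigoplus_{j\ge1}\mathfrak g_{j\alpha}$ is an infinite-dimensional free Lie algebra \cite[Proposition 5.5, Theorem 5.6, Corollary 11.12]{Kac}. Hence $\Gamma>1$. Put
\[ \mathcal P(\xi)=\prod_{\alpha\in\Phi_+^\im}(1-\xi^{d(\alpha)})^{\mult\alpha}. \]
As a power series, $\mathcal P$ converges in the unit disc, by Lemma \ref{lem-local}(3). The series $-\log\mathcal P$ has nonnegative coefficients and radius of convergence $1/\Gamma$. By Pringsheim's theorem, $1/\Gamma$ is a zero of $\mathcal P$, and no zero has smaller modulus. Let $o(\xi)$ denote the order of $\mathcal P$ at $\xi$. Let $k_0$ be the number of primes of $\mathfrak o_S$ of norm $q_0$.

\begin{Thm}\label{thm-neg}
Let $A$ be indecomposable of indefinite type, and let $n$ and $F$ be arbitrary.
\begin{enumerate}
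\item Suppose that $t_0>\frac12-\eta$ and $q_0\nmid k_0\,o(1/\Gamma)$. Then no nonzero series $Z(z;\bm,\Psi)$ continues meromorphically over $t+C$ for any $t<t_0$. Thus the constant $t_0$ in Theorem \ref{thm-main} is optimal.
\item For all but finitely many finite sets $S'\supset S$, some series $Z_{S'}(z;\bm,\Psi)$ has no meromorphic continuation over $C$, and so none over the interior of the Tits cone.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $(k_q)$ be integers indexed by the prime powers, almost all zero, and let $t\ge0$. Suppose that $\prod_qE_q^{k_q}$ is meromorphic over $t+C$. By Lemma \ref{lem-local}(3), so is the corresponding product of the factors $D_\im$. This product is holomorphic and nonzero for large $x$, so its restriction to the line $z=(s,\dots,s)$ is a nonzero meromorphic function for $\RE s>t$. We use the cyclotomic identity
\[ 1-q^{-1}\xi=\prod_{l\ge1}(1-\xi^l)^{\rho_l(q)},\qquad \rho_l(q)=\frac1l\sum_{f\mid l}\mu(l/f)\,q^{-f}, \]
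in which $\mu$ is the M\"obius function. On our line it gives $D_\im=\prod_l\mathcal P(q^{-lns})^{\rho_l(q)}$. Since $|\rho_l(q)|\le1$, the logarithmic derivative of this product is meromorphic for $\RE s>0$. The logarithmic derivative of a meromorphic function has integer residues. Therefore
\begin{equation}\label{eqn-integral}
\sum_{q,\,l}k_q\,\rho_l(q)\,o(q^{-lns})\in\mathbb Z\qquad\text{for all real }s>t.
\end{equation}

(1) We may take $t$ close to $t_0$. Then $Z^\circ$ is meromorphic over $t+C$ by Theorem \ref{thm-main}. So is the product of the $E_q$ with $q>q_0$, by Proposition \ref{prop-E} for a larger $S$. If $Z\ne0$ were meromorphic there, $E_{q_0}^{k_0}$ would be too. At $s=t_0$ only $l=1$ contributes to \eqref{eqn-integral}, and the sum is $k_0\,o(1/\Gamma)/q_0$. This is not an integer.

(2) We first show that \eqref{eqn-integral} with $t=0$ forces all $k_q$ to vanish. If they do not, choose a prime $p$ and the least $f$ with $k_{p^f}\ne0$. Let $\ell$ be a large prime, put $H=p^{f\ell}$, and define $s$ by $H^{ns}=\Gamma$. The zero $1/\Gamma$ of $\mathcal P$ is isolated and is the smallest one. So there is $\delta>0$, independent of $\ell$, such that each nonzero term of \eqref{eqn-integral} has either $q^l=H$ or $q^l\le H^{1-\delta}$.

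For large $\ell$, the only term of the first kind has $q=p^f$ and $l=\ell$. It equals $k_{p^f}\,o(1/\Gamma)(H^{-1}-p^{-f})/\ell$, and its $p$-adic absolute value is $\gg H$. A term of the second kind has $p$-adic absolute value at most $lq^l\ll H^{1-\delta}\log H$. So the sum is not an integer when $\ell$ is large.

Now suppose that all the series $Z_{S_1}$ and all the series $Z_{S_2}$ are meromorphic over $C$, where $S_1,S_2\supset S$. By Lemma \ref{lem-S}, the series $Z^\circ_{S_1}$ and the series $Z^\circ_{S_2}$ have the same span. It contains a nonzero element $G$, since $Z^\circ$ has constant term $\Psi(1,\dots,1)$. Both $E_{S_1}G$ and $E_{S_2}G$ are meromorphic over $C$, and hence so is the finite product $E_{S_1}/E_{S_2}$. By the previous paragraph, $S_1$ and $S_2$ contain the same number of primes of each norm. Given $S_1$, this leaves finitely many possibilities for $S_2$.
\end{proof}

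In the following examples we take $B=\frac12A$, so that all $n_i$ equal $n$.

\begin{Exa}
Let $A=\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ and $n\nmid3$. Lee and Zhang observe that the point $(s_1,s_2)=(\frac32,\frac32)$ lies in the shifted Tits cone but outside their region. On $K$ we have $\min(\beta_1,\beta_2)\ge\frac25d(\beta)$, so the exponent in Proposition \ref{prop-star} is at most $\frac25d(\beta)$. Since $q_0\equiv1\pmod{2n}$, we have $t_0\le\log2/(2\log5)<\frac25$. The proof of Theorem \ref{thm-main} therefore continues $Z$ over $X(\frac25)$. This includes all points with $\RE s_1,\RE s_2>\frac75$.
\end{Exa}

\begin{Exa}
Let $A$ be of type $A_{r-1}^{(1)}$ with $r\ge3$, and let $n\ge3$. Then $t_0=0$, and $K$ is spanned by $\sum\alpha_i$. Apply Propositions \ref{prop-chain} and \ref{prop-reduce} to the chain obtained by deleting one vertex. They continue $Z$ over $X(t)$ for $t=\frac1r+\frac{r-1}{2nr}$, in place of $t=\log_2r$. For $r\ge2n$ this region contains the point at which all $s_i=1+\frac1n$.
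\end{Exa}

\begin{Exa}
Let $a_{ij}=-3$ for all $i\ne j$, with $r\ge4$. In the unit disc, $\mathcal P$ has the same zeros as $\sum_w\operatorname{sgn}(w)\xi^{d(\rho-w\rho)}=1-r\xi+\cdots$. For $w\ne1$, the set $\Phi(w)$ contains exactly one simple root, and its other elements have height at least $4$. So on $|\xi|=2/r$ the terms with $\ell(w)\ge2$ contribute at most $\sum_{l\ge2}r^l(2/r)^{4l-3}\le\frac23$. By Rouch\'e's theorem, $\Gamma>r/2$ and $o(1/\Gamma)=1$.

Let $F=\mathbb Q(\mu_{2n})$, so that $k_0\le[F:\mathbb Q]<q_0$. Then Theorem \ref{thm-neg}(1) applies for every $S$ and every $r\ge\max\{4,2q_0^{n/2}\}$. In particular, the logarithmic dependence on the rank in \cite{LZ} cannot be removed for $Z$ itself.
\end{Exa}

\begin{Rmk}
The obstruction in Theorem \ref{thm-neg} lies entirely in the factor $E$. It does not affect $Z^\circ$, the affine case, or the conjecture of \cite{DT}, which concerns differently normalized series. Whether $Z^\circ$ continues over $X(0)$ remains open. For $n=2$ and a star with $\nu$ leaves, $Z^\circ$ is essentially the generating series of the $\nu$-th moment of quadratic $L$-functions \cite{DGH}. For this reason we do not expect that even the dependence of $\eta$ on $\nu$ can be removed without estimates of Lindel\"of type inside the critical strip.
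\end{Rmk}

\end{document}
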